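# Equilibration of Trapped Fermi Superfluids: The Transience of All Defects in Thomas–Fermi Clouds of Any Anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of phase-imprinted Fermi gases show that vortex rings decay once weak noise is present. We prove that no defect can survive. For a three-dimensional harmonic trap with arbitrary frequency ratios and sufficiently large chemical potential $\mu$, every stationary state of the time-dependent Ginzburg–Landau equation other than the ground state is a saddle of the energy. Its Hessian has an eigenvalue below $-(\hbar\omega_{\min})^2/32\mu$. We assume nothing about the symmetry, topology or energy of the state, and we cover both the cubic nonlinearity and that of the unitary gas. In the cubic case it follows that, for any nonzero dissipation, an arbitrarily weak burst of noise leads every initial state to the ground state with probability one.

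*Introduction.* A superfluid driven far from equilibrium typically relaxes through a succession of defects. Whether this process runs to completion, or stops at a metastable structure, is a basic question in the study of quenches and quantum turbulence. Trapped Fermi gases allow it to be followed in real time. There, a phase imprint creates a planar soliton, which turns into a vortex ring and then a long-lived vortex line [1,2].

Early simulations with exact symmetries produced persistent rings [3]. Scherpelz *et al.* [4] used the time-dependent Ginzburg–Landau (TDGL) equation to show that weak noise destroys these rings. In their runs the remaining line eventually leaves the cloud. Density functional simulations also find the decay of rings into lines [5].

Stability analyses in traps treat one family of defects at a time. Filament theory and numerical spectra give the unstable modes of the stationary ring [6] and of more complicated solitary waves [7]. Single lines and rings have negative-energy modes [8], which dissipation makes unstable [9]. Such calculations cannot exclude some other stable configuration, for instance a vortex cluster or a knot.

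General exclusion theorems are known for uniform media. They cover convex containers with Neumann walls [10], simply connected planar domains under an energy bound [11], and spheres [12]. Stable solutions in the whole plane were recently classified [13]. Geometry matters in these results, since suitable nonconvex containers do support stable vortex lines [14]. We know of no corresponding theorem for the anisotropic traps used in experiment.

In this paper we prove such a theorem in the Thomas–Fermi (TF) regime. It extends the transience observed in Ref. [4] to all defects, all initial states and all trap ratios. We follow the strategy of Lawson and Simons [15], also used in Refs. [10,12], of summing the second variation over a family of deformations. The new ingredients are a family that works for every ellipsoidal cloud and a treatment of the cloud's edge.

*Our approach.* In units where $\hbar$, $\mu$ and the pair mass equal one, the TDGL equation is

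$$e^{-i\theta}\partial_t\psi=\left\{1-V+\tfrac12\nabla^2-|\psi|^{2\gamma}\right\}\psi+\chi,\qquad V=\tfrac12\sum_{j=1}^3\omega_j^2x_j^2 .$$

Here $\chi$ is noise, and the dynamics is dissipative for $0\le\theta<\pi/2$. We allow $\tfrac12<\gamma\le1$. The equation of Ref. [4] has $\gamma=1$, while $\gamma=2/3$ gives the equation of state at unitarity [16].

Measuring lengths in units of the largest TF radius gives

$$e^{-i\theta}\partial_t\psi=\varepsilon^2\nabla^2\psi+(m-|\psi|^{2\gamma})\psi+\chi,\qquad m(x)=1-x\cdot Gx, \tag{1}$$

with $\varepsilon=\hbar\omega_{\min}/2\mu$ and $G=\mathrm{diag}(\omega_j^2/\omega_{\min}^2)\ge I$. The TF cloud is the ellipsoid $\Omega=\{m>0\}$. We work on all of $\mathbb R^3$, in the space $\Sigma=\{\psi\in H^1:\ |x|\psi\in L^2\}$.

Without noise, the energy

$$E[\psi]=\int \varepsilon^2|\nabla\psi|^2-m|\psi|^2+\frac{|\psi|^{2+2\gamma}}{1+\gamma}$$

obeys $\dot E=-2\cos\theta\,\|\partial_t\psi\|^2$, where $\|\cdot\|$ is the $L^2$ norm. For small $\varepsilon$ its minimizers are the ground states $e^{i\alpha}\eta$, where $\eta$ is the unique positive stationary solution [17]. The Hessian at a stationary state is

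$$Q_\psi(\phi)=\tfrac12\,\partial_s^2E[\psi+s\phi]\big|_{s=0}.$$

*Our detailed findings: Every defect is a saddle.* Our main result is the following.

**Theorem 1.** *Fix any trap shape $G$ and any $\gamma\in(\frac12,1]$. There is $\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$, every stationary state $\psi\in\Sigma$ that is not a ground state admits $\phi\in\Sigma$ with*

$$Q_\psi(\phi)<-\frac{\varepsilon^2}{8}\,\|\phi\|^2 . \tag{2}$$

*For every $0\le\theta<\pi/2$, the linearization of Eq. (1) at $\psi$ has an exponentially growing mode.*

Standard tools from dynamical systems turn this into a statement about equilibration.

**Theorem 2.** *Let $\gamma=1$, $\varepsilon<\varepsilon_0$ and $0\le\theta<\pi/2$.*

*(i) For $\chi=0$, the initial states that converge in $\Sigma$ to a ground state form an open dense set.*

*(ii) Let $\chi$ act during $0<t<t_0$ as a Gaussian random element of $L^2((0,t_0)\times\mathbb R^3)$ with nondegenerate covariance, however small. Then every initial state converges to a ground state with probability one.*

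We outline the proof of Theorem 1 here. Complete proofs are in the Supplementary material (SI).

Write $\psi=\eta u$ [18] and $\rho=\eta^2$. A vector field $X$ generates the perturbation $\phi=\eta\,X\cdot\nabla u$, which moves the defects and leaves the background in place. For this perturbation the nonlinearity drops out:

$$Q_\psi(\eta\,X\cdot\nabla u)=\varepsilon^2\int\rho\;\nabla\bar u\cdot M[X]\,\nabla u . \tag{3}$$

The real symmetric matrix $M[X]$ depends on $X$ and on the ground state, but not on $\psi$. It therefore suffices to find finitely many fields whose matrices have a negative sum at every point.

The usual choice is the three translations, and it fails in an elongated trap. For $\gamma=1$, in the TF limit, their sum at the center is $(\operatorname{tr}G)I-4G$. This has a positive eigenvalue once $\omega_\perp/\omega_z>\sqrt{3/2}$. Weighting the translations unequally produces an indefinite term of order $m^{-2}$ near the edge.

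We use instead the classical tensor

$$K(x)=G^{-1}-x\otimes x,$$

whose eigenvalues are Jacobi's confocal coordinates for $\Omega$. It is positive definite in $\Omega$. With $e_a$ an orthonormal basis, define six fields

$$X^a=K^{1/2}e_a,\qquad X^{a+3}=\sqrt{\frac{m}{2\operatorname{tr}G}}\;e_a,\qquad a=1,2,3. \tag{4}$$

On the TF density these satisfy, for every $G$,

$$\sum_{a=1}^6M[X^a]\le-\left(\frac16+\frac{1-m}{m}\right)I . \tag{5}$$

The TF density is inaccurate in a layer of width $\varepsilon^{2/3}$ around $\partial\Omega$ [19], so Eq. (5) does not exclude defects in that layer or beyond it. We treat them with a seventh field, directed along the gradient of the exact ground state. A slow cutoff joins the two constructions.

*Comparison to Experiment.* Reference [4] considers the trap ratios $\omega_\perp/\omega_z=3.3$, $6.2$ and $15$, along with the experimental distortion $\omega_y/\omega_x\approx0.96$. All of these shapes fall under our theorems, as does the dissipation angle $\theta=88^\circ$ used there. However, $\varepsilon_0$ depends on the shape and comes from a compactness argument. We have not shown that it exceeds the value $\varepsilon=0.019$ of those runs.

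The energy in Eq. (2) is $(\hbar\omega_{\min})^2/32\mu$. At fixed trap shape this has the same dependence on $\mu$ as the precession quantum of a single vortex, apart from that mode's logarithm [8].

Noise cannot be omitted from Theorem 2(ii). An ideal $\pi$ imprint such as $\eta\tanh(z/\ell)$ is odd in $z$. It stays odd under the noiseless flow and never reaches a ground state. Theorem 2(i) shows that all such persistence is destroyed by arbitrarily small changes of the initial state. In particular, no defect is protected by an energy barrier.

Our results concern fixed chemical potential, as in Ref. [4]. They do not determine lifetimes, the order in which defects appear, or the orientation of the last vortex line.

*Conclusion.* A harmonically trapped superfluid deep in the TF regime has no metastable defect, whatever the anisotropy of the trap. The decay of rings and lines seen in simulations is one instance of this property of the energy landscape. In the cubic TDGL equation, any dissipation together with arbitrarily weak noise is enough to complete the equilibration.

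**References**

[1] T. Yefsah *et al.*, Nature **499**, 426 (2013).

[2] M. J. H. Ku *et al.*, Phys. Rev. Lett. **113**, 065301 (2014); **116**, 045304 (2016).

[3] A. Bulgac *et al.*, Phys. Rev. Lett. **112**, 025301 (2014); M. D. Reichl and E. J. Mueller, Phys. Rev. A **88**, 053626 (2013).

[4] P. Scherpelz, K. Padavić, A. Rançon, A. Glatz, I. S. Aranson and K. Levin, arXiv:1401.8267.

[5] G. Wlazłowski, A. Bulgac, M. M. Forbes and K. J. Roche, Phys. Rev. A **91**, 031602(R) (2015).

[6] T.-L. Horng, S.-C. Gou and T.-C. Lin, Phys. Rev. A **74**, 041603(R) (2006); C. Ticknor, W. Wang and P. G. Kevrekidis, arXiv:1807.10721.

[7] A. Muñoz Mateo and J. Brand, Phys. Rev. Lett. **113**, 255302 (2014); R. N. Bisset *et al.*, Phys. Rev. A **92**, 043601 (2015).

[8] A. L. Fetter and A. A. Svidzinsky, J. Phys.: Condens. Matter **13**, R135 (2001); B. Jackson, J. F. McCann and C. S. Adams, arXiv:cond-mat/9907325.

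[9] T. Kapitula, P. G. Kevrekidis and B. Sandstede, Physica D **195**, 263 (2004); D. Yan *et al.*, arXiv:1309.7943.

[10] S. Jimbo and Y. Morita, Nonlinear Anal. **22**, 753 (1994).

[11] S. Serfaty, Indiana Univ. Math. J. **54**, 199 (2005).

[12] D. R. Cheng, arXiv:1911.04097.

[13] Y. Liu and L. Zhao, arXiv:2612.09577.

[14] J. A. Montero, P. Sternberg and W. P. Ziemer, Commun. Pure Appl. Math. **57**, 99 (2004).

[15] H. B. Lawson and J. Simons, Ann. Math. **98**, 427 (1973).

[16] L. Salasnich and F. Toigo, Phys. Rev. A **78**, 053626 (2008).

[17] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986); E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[18] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[19] F. Dalfovo, L. Pitaevskii and S. Stringari, Phys. Rev. A **54**, 4213 (1996); C. Gallo and D. Pelinovsky, Asymptot. Anal. **73**, 53 (2011); G. Karali and C. Sourdis, Arch. Ration. Mech. Anal. **217**, 439 (2015).

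[20] N. Q. Le, J. Math. Pures Appl. **103**, 1317 (2015).

[21] N. J. Korevaar, Indiana Univ. Math. J. **32**, 603 (1983).

[22] L. A. Caffarelli and W. Littman, in *Studies in Partial Differential Equations* (Mathematical Association of America, 1982).

[23] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981).

[24] L. Simon, Ann. Math. **118**, 525 (1983); R. Chill, J. Funct. Anal. **201**, 572 (2003).

[25] X.-Y. Chen, J. K. Hale and B. Tan, J. Differ. Equ. **139**, 283 (1997).

[26] J.-M. Ghidaglia, Nonlinear Anal. **10**, 777 (1986).

## SUPPLEMENTARY MATERIAL

Throughout we write

$$p=1/\gamma\ge1,\qquad g=\rho^\gamma,\qquad W=-\ln g,\qquad \delta=\varepsilon^{2/3}.$$

The *TF weights* are $g=m$ and $\rho=m^p$ on $\Omega$. The symmetric part of a matrix is denoted by "sym". Unless stated otherwise, constants depend only on $G$ and $\gamma$.

### Second Variation Along a Vector Field

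For a real vector field $X$, put $B_{ik}=\partial_kX_i$, $f=X\cdot\nabla W$ and $T=B+B^{\mathsf T}-fI$. The next lemma is a weighted version of the second inner variation formula [12,20].

**Lemma 1.** *For smooth, compactly supported $X$, Eq. (3) holds with*

$$M[X]=M_0[X]+2pf\,\mathrm{sym}B+\frac{\operatorname{div}(\rho fX)}{2\rho}I-(p+1)\,\mathrm{sym}\nabla(fX), \tag{S1}$$

$$M_0[X]=\mathrm{sym}\left[BB^{\mathsf T}+B^2-(\operatorname{div}X)B-(X\cdot\nabla)B+X\otimes\nabla\operatorname{div}X\right].$$

*Proof.* Identify $\mathbb C$ with $\mathbb R^2$. Define

$$Hu=-(\rho g)^{-1}\operatorname{div}(\rho\nabla u),\qquad N(u)=(|u|^{2\gamma}-1)u .$$

The equations for $\psi$ and $\eta$ give

$$\varepsilon^2Hu+N(u)=0,\qquad Q_\psi(\eta v)=\int\rho g\;v\cdot\left(\varepsilon^2Hv+N'(u)v\right).$$

Elliptic regularity gives $u\in C^3$. Take $v=X\cdot\nabla u$. Differentiating the equation for $u$ along $X$ gives $N'(u)v=-\varepsilon^2X\cdot\nabla Hu$.

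The divergences of $X$ with respect to the weights $\rho$ and $\rho g$ are $D_1=\operatorname{div}X-pf$ and $D_2=D_1-f$. Two integrations by parts yield

$$\varepsilon^{-2}Q_\psi(\eta v)=\int\rho\left[|\nabla v|^2+\nabla u\cdot\nabla(X\cdot\nabla v+D_2v)\right].$$

Treat each real component of $u$ separately, and let $\xi$ be its gradient. Then

$$\nabla v=(X\cdot\nabla)\xi+B^{\mathsf T}\xi,\qquad \nabla(X\cdot\nabla v)=(X\cdot\nabla)\nabla v+B^{\mathsf T}\nabla v .$$

Integrating the term $\xi\cdot(X\cdot\nabla)\nabla v$ by parts turns the bracket into

$$\nabla v\cdot T\xi+(X\cdot\xi)(\xi\cdot\nabla D_2).$$

Since $T$ is symmetric,

$$\int\rho\,[(X\cdot\nabla)\xi]\cdot T\xi=-\tfrac12\int\rho\;\xi\cdot(X\cdot\nabla T+D_1T)\xi .$$

Hence

$$M=\mathrm{sym}(BT+X\otimes\nabla D_2)-\tfrac12(X\cdot\nabla T+D_1T).$$

Expanding, with $X\otimes\nabla f=\nabla(fX)-fB$, gives Eq. (S1). ∎

For a scalar function $\zeta$, substituting $\zeta X$ into Eq. (S1) gives the product rule

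$$M[\zeta X]=\zeta^2M[X]+|\nabla\zeta|^2X\otimes X+\zeta\left[2\,\mathrm{sym}(X\otimes T\nabla\zeta)-(X\cdot\nabla\zeta)T\right]. \tag{S2}$$

### Confocal Deformations

**Lemma 2.** *With the TF weights, the fields (4) satisfy Eq. (5) in $\Omega$. They also satisfy $\sum_aX^a\otimes X^a\le\frac76I$, and each has $|T|\le Cm^{-1/2}$.*

*Proof.* Direct calculation gives

$$K^{-1}=G+\frac{Gx\otimes Gx}{m},\qquad K\nabla W=2x,\qquad x\cdot K^{-1}x=\frac{1-m}{m}.$$

Because $M$ is quadratic in $X$, the sums over $a$ do not depend on the orthonormal basis. Fix a point and choose Cartesian axes in which $S=K^{1/2}$ equals $\mathrm{diag}(s_1,s_2,s_3)$ at that point. For $\xi\in\mathbb R^3$ define

$$\tau_i=\frac{x_i}{s_i},\qquad q_i=\tau_i\xi_i,\qquad b_{ik}=\frac{s_i}{s_i+s_k},\qquad d_{ik}=b_{ik}-b_{ki},$$

$$c_{ik}=\sum_lb_{il}b_{kl},\qquad n_i=\tfrac12+\sum_lb_{il},\qquad y_a=\sum_ib_{ia}q_i .$$

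Then $b_{ik}+b_{ki}=1$ and $|\tau|^2=(1-m)/m$.

*The first three fields.* Differentiating $S^2=K$ gives

$$B^a_{ik}=(\partial_kS)_{ia}=-\delta_{ik}b_{ai}\tau_a-\delta_{ak}b_{ia}\tau_i,\qquad f_a=2\tau_a. \tag{S3}$$

Consequently

$$(B^{a\mathsf T}\xi)_k=-b_{ak}\tau_a\xi_k-\delta_{ak}y_a,\qquad (B^a\xi)_k=-b_{ak}\tau_a\xi_k-b_{ka}\tau_k\xi_a,\qquad \operatorname{div}X^a=-n_a\tau_a .$$

Write $\partial_\xi=\xi\cdot\nabla$. The last two terms of $M_0$ contribute

$$\sum_{i,a}(s_i-s_a)\,\xi_i\,(\partial_\xi\partial_aS)_{ia}$$

to $\sum_a\xi\cdot M_0[X^a]\xi$. Differentiating $S^2=K$ twice turns this into

$$\sum_{i\ne a}d_{ai}\,\xi_i\left[\xi_i+(\partial_\xi S\,\partial_aS+\partial_aS\,\partial_\xi S)_{ia}\right].$$

For $i\ne a$, Eq. (S3) gives

$$(\partial_\xi S\,\partial_aS)_{ia}=\sum_j(1+\delta_{ja})\,b_{ja}\tau_j\,(b_{ji}\tau_j\xi_i+b_{ij}\tau_i\xi_j),\qquad(\partial_aS\,\partial_\xi S)_{ia}=b_{ia}\tau_iq_a .$$

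In the first product the sum over $a$ is

$$w_{ji}:=\sum_a(1+\delta_{ja})\,d_{ai}b_{ja}=n_j-2c_{ji}-b_{ij}.$$

Thus $\sum_a\xi\cdot M_0[X^a]\xi$ equals $\sum_{a,k}d_{ak}\xi_k^2$ plus the following terms, each summed over $a$ and $k$.

| Term of $M_0$ | Coefficient of $\tau_a^2\xi_k^2$ | Coefficient of $q_aq_k$ |
|---|---|---|
| $BB^{\mathsf T}$ | $b_{ak}^2$ | $b_{ka}+c_{ak}$ |
| $B^2$ | $b_{ak}^2$ | $b_{ka}+b_{ak}b_{ka}$ |
| $-(\operatorname{div}X)B$ | $-n_ab_{ak}$ | $-n_ab_{ka}$ |
| last two terms | $b_{ak}w_{ak}$ | $b_{ka}(w_{ak}+d_{ak})$ |

The coefficients of $\tau_a^2\xi_k^2$ add up to

$$2b_{ak}^2-b_{ak}(2c_{ak}+b_{ka})\le2b_{ak}.$$

The coefficients of $q_aq_k$ add up to $2b_{ka}+c_{ak}d_{ak}+2b_{ka}d_{ak}$. The part of this that is symmetric in $a,k$ is $1-d_{ak}^2$. Moreover,

$$\Big|\sum_{a,k}d_{ak}^2q_aq_k\Big|\le\sum_{a,k}|\tau_a\xi_k|\,|\tau_k\xi_a|\le|\tau|^2|\xi|^2 .$$

Therefore

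$$\sum_a\xi\cdot M_0[X^a]\xi\le\sum_{a,k}\left(d_{ak}+2b_{ak}\tau_a^2\right)\xi_k^2+(\tau\cdot\xi)^2+|\tau|^2|\xi|^2 .$$

We have $\sum_af_aX^a=K\nabla W=2x$ throughout $\Omega$. The other terms of Eq. (S1) therefore contribute exactly

$$(1-2p)|\xi|^2-p\Big[2|\tau|^2|\xi|^2+4\sum_{a,k}b_{ak}\tau_a^2\xi_k^2+2(\tau\cdot\xi)^2\Big].$$

Adding the two contributions and using $p\ge1$ gives

$$\sum_{a=1}^3M[X^a]\le\mathrm{diag}_k\Big(\sum_ad_{ak}-1-|\tau|^2\Big). \tag{S4}$$

*The last three fields.* For any function $h$ one has $\sum_aM_0[he_a]=|\nabla h|^2I$. With $h=\sqrt m$, Eq. (S1) gives

$$\sum_aM[\sqrt m\,e_a]=\Big[\operatorname{tr}G-(2p-1)\frac{|Gx|^2}{m}\Big]I-2(p+1)G-4p\frac{Gx\otimes Gx}{m}.$$

This is at most $(\operatorname{tr}G)I-4K^{-1}$. Since $\operatorname{tr}G\le\operatorname{tr}K^{-1}$,

$$\sum_{a=4}^6M[X^a]\le\tfrac12I-\frac{2K^{-1}}{\operatorname{tr}K^{-1}}. \tag{S5}$$

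*The sum.* Both bounds are diagonal. Fix $k$, let $r,r'$ be the two ratios $s_k/s_a$ with $a\neq k$, and put $R=\sqrt{r^2+r'^2}$. Apart from $-|\tau|^2$, the $k$th entry of the sum of (S4) and (S5) is

$$\frac2{1+r}+\frac2{1+r'}-\frac52-\frac2{1+R^2}\;\le\;-\frac12+\frac2{1+R}-\frac2{1+R^2}\;\le\;-\frac16 .$$

The first inequality uses $\frac1{1+r}+\frac1{1+r'}\le1+\frac1{1+r+r'}$ and $r+r'\ge R$. The second is equivalent to $R(R^2-5R+7)+1\ge0$, which holds because the quadratic has no real root. This proves Eq. (5).

The bound on $\sum X^a\otimes X^a$ follows from $K\le I$ and $\operatorname{tr}G\ge3$. The bound on $T$ follows from Eqs. (4) and (S3). ∎

### The Edge of the Cloud

We need three standard properties of the exact ground state.

**(P1) $W$ is convex.** Let $\eta_R$ be the positive solution on a large ball with zero boundary values. Then $w=-\ln\eta_R$ solves

$$\nabla^2w=|\nabla w|^2+\varepsilon^{-2}(m-e^{-2\gamma w}).$$

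Korevaar's principle [21] states that such a $w$ is convex when the right side is nondecreasing in $w$ and jointly concave in $(x,w)$. Both conditions hold here. Letting the ball grow gives $\eta_R\uparrow\eta$.

**(P2) $g\le C(\delta+\max\{m,0\})$.** Rescale a ball of radius $\delta$ to the unit ball, and divide $\eta$ by $\delta^{p/2}$. Then compare with a multiple of the Keller–Osserman barrier $(1-|y|^2)^{-p}$.

**(P3) Interior convergence.** There is $r>0$ such that, for every $k$,

$$\frac{(g-m)(x+m(x)y)}{m(x)}\to0\quad\text{in }C^k(|y|\le r)\quad\text{as }\frac{m(x)}\delta\to\infty,$$

uniformly in $x\in\Omega$. In particular, $g\to m$ smoothly on compact subsets of $\Omega$.

To see this, put $\tilde\eta(y)=m(x)^{-p/2}\eta(x+m(x)y)$. It solves

$$\tilde\varepsilon^2\nabla^2\tilde\eta+(\tilde m-\tilde\eta^{2\gamma})\tilde\eta=0,\qquad\tilde\varepsilon^2=(\delta/m(x))^3 .$$

On a fixed ball, $\frac12\le\tilde m\le\frac32$ and the derivatives of $\tilde m$ are bounded. Property (P2) bounds $\tilde\eta$ above. Small multiples of the first Dirichlet eigenfunction are subsolutions, and they bound $\tilde\eta$ below on a smaller ball.

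Solving order by order gives a function $\eta_N=\tilde m^{p/2}+O(\tilde\varepsilon^2)$ with residual $O(\tilde\varepsilon^N)$. The function $v=\tilde\eta/\eta_N-1$ then obeys

$$\tilde\varepsilon^2\eta_N^{-2}\operatorname{div}(\eta_N^2\nabla v)-c(y)v=O(\tilde\varepsilon^N),\qquad c\ge c_0>0 .$$

The maximum principle gives $v=O(\tilde\varepsilon^N)$ on a still smaller ball. Interior estimates lose one power of $\tilde\varepsilon$ per derivative, and $N$ is arbitrary. This proves (P3).

We next bound the curvature of the boundary-layer profile. For $\gamma=1$ this is the Painlevé II profile of Ref. [19].

**Lemma 3.** *Let $\nu>0$ be a log-concave solution of $\nu''=(\nu^{2\gamma}-y)\nu$ on $\mathbb R$. Suppose that $\nu^{2\gamma}/y\to1$ and $(\nu^{2\gamma})'\to1$ as $y\to+\infty$. Then*

$$0\le\sigma:=\frac{\nu'^2-\nu\nu''}{2\nu'^2}<4.2 .$$

*Proof.* In this proof write $\rho=\nu^2$, $g=\nu^{2\gamma}$, $P=g'$, $k=\nu'/\nu$ and $J=\nu'^2-\nu\nu''\ge0$. Log-concavity gives $k>0$ and exponential decay of $\nu$ at $-\infty$. Since $\nu$ is convex for $y<0$, the functions $\nu'$, $P$ and $J$ also tend to zero there. The equation gives

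$$J'=(1-P)\rho,\qquad J=\int_{-\infty}^y\rho-\frac{\gamma\rho g}{1+\gamma},\qquad\frac{P'}P=2k(\gamma-\sigma),\qquad\sigma=\frac{2\gamma^2J\nu^{4\gamma-2}}{P^2}. \tag{S6}$$

*Step 1: $P\le124/81$.* We may suppose that $P$ has a maximum $P_*\ge3/2$, attained at $y_*$. There $\sigma=\gamma>\frac12$, so $\nu''<0$ and $g<y$. Let $y_0$ be the last point before $y_*$ at which $g=y$. Then $P(y_0)\le1$, and $\nu'$ decreases on $[y_0,y_*]$.

Put $z=\nu(y_0)/\nu(y_*)$. Then

$$z\le z^{2\gamma-1}\le P(y_0)/P_*\le2/3 .$$

Using log-concavity below $y_0$ and concavity above it,

$$\int_{-\infty}^{y_*}\rho\le\frac{\nu(y_0)^3}{2\nu'(y_0)}+\frac{\nu(y_*)^3-\nu(y_0)^3}{3\nu'(y_*)}\le\frac{(2+z^3)\,\nu(y_*)^3}{6\nu'(y_*)} .$$

Now $J(y_*)\ge0$ and $P=2\gamma gk$ give $P_*\le(1+\gamma)(2+z^3)/3\le124/81$.

*Step 2: $\sigma>\gamma$ implies $P>1$.* Suppose that $\sigma>\gamma$ and $P\le1$ at some point. By Eq. (S6), as long as $\sigma>\gamma$, the function $P$ decreases while $J$ and $\sigma$ increase. This therefore continues for all larger $y$, contradicting $P\to1$.

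*Step 3.* Suppose $\sigma=\sigma_2>1$ at $y_2$, and put $r=\rho(y)/\rho(y_2)$ for $y<y_2$. As long as $P\ge1$ on $[y,y_2]$, we have $J\ge J(y_2)$ there. Integrating $d(k^2)/d\rho=-J/\rho^2$ then gives

$$P(y)^2\ge P(y_2)^2\,r^{2\gamma}\left[1+2\sigma_2(r^{-1}-1)\right]\ge P(y_2)^2\left[2\sigma_2r-(2\sigma_2-1)r^2\right].$$

The last bracket is at least one for $\sigma_2/(2\sigma_2-1)\le r\le1$, and $P(y_2)>1$ by Step 2. So the condition $P\ge1$ persists over this whole range. At its lower end, Step 1 gives

$$\frac{\sigma_2^2}{2\sigma_2-1}\le\Big(\frac{124}{81}\Big)^2<2.35 .$$

The left side increases with $\sigma_2$ and exceeds $2.38$ at $\sigma_2=4.2$. ∎

The seventh field is built from the exact ground state:

$$Y=(g+\delta)^{(\beta-1)/2}\,(1+|\nabla W|^2)^{-3/4}\,\nabla W . \tag{S7}$$

**Lemma 4.** *Fix $0<\beta\le0.08$. There is $m_0>0$ such that, for all small $\varepsilon$,*

$$M[Y]+\tfrac18Y\otimes Y<0\quad\text{on }\{x\in\mathbb R^3:\ m(x)\le m_0\}.$$

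*Proof.* Otherwise the inequality fails along sequences $\varepsilon_n\to0$ and $x_n$ with $\limsup m_n\le0$, where $m_n=m(x_n)$. We first show that, along a subsequence and for suitable $\ell_n\to0$, the functions

$$W(x_n+\ell_ny)-W(x_n)$$

converge smoothly near $y=0$ to a function of one Cartesian coordinate. At the origin this limit has $W'\ne0$ and $W''=p\sigma W'^2$, with $0\le\sigma<4.2$. There are three cases.

(a) $m_n/\delta\to+\infty$. Take $\ell_n=m_n$. The points $x_n$ tend to some $x_*\in\partial\Omega$. By (P3) the limit is $-\ln(1+\nabla m(x_*)\cdot y)$, so $\sigma=\gamma$.

(b) $m_n/\delta$ is bounded. Take $\ell_n=\delta$. By (P2) and elliptic estimates, $\delta^{-p/2}\eta$ converges to a solution $\nu\ge0$ of

$$\nabla^2\nu=(\nu^{2\gamma}-l)\nu\quad\text{on }\mathbb R^3,$$

where $l$ is a nonconstant affine function. By (P3), $\nu^{2\gamma}/l\to1$ and $\nabla\nu^{2\gamma}\to\nabla l$ uniformly as $l\to+\infty$. The strong maximum principle gives $\nu>0$, so the convergence is smooth.

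By (P1), $\ln\nu$ is concave. It is bounded below on a plane where $l$ is large, so it is constant on that plane. A concave function that is constant along a line is constant along every parallel line. Hence $\nu$ depends only on $l$, and Lemma 3 applies after rescaling.

(c) $m_n/\delta\to-\infty$, which includes $|x_n|\to\infty$. Take $\ell_n=\varepsilon_n|m_n|^{-1/2}$. By (P2) and the bound $|\nabla m|\le C(1+|m|^{1/2})$, the ratio $(g-m)/|m_n|$ tends to one locally uniformly in $y$. Harnack's inequality and elliptic estimates show that $\eta/\eta(x_n)$ converges smoothly to a positive solution of $\nabla^2\nu=\nu$ on $\mathbb R^3$.

Every such solution is a positive superposition of exponentials $e^{e\cdot y}$ with $|e|=1$ [22], and so is log-convex. By (P1) the limit is also log-concave. It is therefore a single exponential, and $\sigma=0$.

In all three cases $|\nabla W(x_n)|\to\infty$. The matrix

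$$\mathcal A=\frac{2M[Y]}{|Y|^2|\nabla W|^2}$$

is unchanged by rescaling lengths or multiplying $Y$ by a constant. Its limit can thus be computed for a field $he$, where the unit vector $e$ is constant and $h$ and $W$ depend only on $e\cdot y$.

Orient $e$ so that $W'>0$. By Eq. (S7),

$$(\ln h^2)'=-bW',\qquad b=p\sigma-\vartheta,\qquad\vartheta=\lim\,(1-\beta)\frac{g}{g+\delta}\in[0,1-\beta].$$

Equation (S1) gives

$$\lim\mathcal A=(\vartheta-p)I+\left[\tfrac12b^2+2b-2(p+1)p\sigma\right]e\otimes e .$$

The two transverse eigenvalues equal $\vartheta-p\le-\beta$. The remaining eigenvalue is

$$\tfrac12(p\sigma-\vartheta)^2-\vartheta-2p^2\sigma-p\;\le\;p^2\left(\tfrac12\sigma^2-2\sigma-\gamma\right)\;\le\;p^2(0.42-\gamma)<-0.08 .$$

Thus $M[Y]\le-\frac\beta4|\nabla W|^2|Y|^2I$ at $x_n$ for large $n$. Since $|\nabla W(x_n)|\to\infty$, this is a contradiction. ∎

### Joining the Bulk to the Edge

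We now prove Eq. (2). Write $\widehat M[X]=M[X]+\frac18X\otimes X$, and work first with the TF weights. Lemma 2 gives

$$\sum_{a=1}^6\widehat M[X^a]\le-\Big(\frac1{48}+\frac{1-m}m\Big)I\le-\frac{I}{48m}. \tag{S8}$$

By (P3), the field $Y$ converges on compact subsets of $\Omega$ to

$$Y_0=m^{\beta/2}Z,\qquad Z=-(m^2+|\nabla m|^2)^{-3/4}\,\nabla m .$$

The field $Z$ is smooth on $\overline\Omega$ and independent of $\beta$. For $f=Z\cdot\nabla W$ we have $\nabla f=f\nabla W+O(1/m)$. Also $Z\otimes\nabla W=f\,e\otimes e$, where $e$ is a unit vector along $\nabla W$. Equations (S1) and (S2) therefore give

$$M[Y_0]=m^\beta f^2\left[\tfrac12(1-p-\beta)I+\left(\tfrac14\beta^2+\beta-p-1\right)e\otimes e\right]+O(m^{\beta-1}).$$

Since $f\ge c/m$ for $m\le\frac12$, it follows that

$$\widehat M[Y_0]\le\left(-c_1\beta\,m^{\beta-2}+C_1m^{\beta-1}\right)I\quad\text{in }\Omega. \tag{S9}$$

The constants $c_1,C_1>0$ are independent of $\beta\in(0,1]$.

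Set $\kappa=1/(96C_1)$ and $\beta=1/L$, with $L\ge13$ to be chosen. Let $\zeta$ be a smooth cutoff with

$$\zeta=1\ \text{ for }m\ge e^{-L},\qquad\zeta=0\ \text{ for }m\le e^{-2L},\qquad|\nabla\zeta|\le\frac{C}{Lm}.$$

Consider the matrix

$$\mathcal M_{\rm TF}=\sum_{a=1}^6\widehat M[\zeta X^a]+\kappa\,\widehat M[Y_0].$$

Where $m\ge e^{-L}$, Eqs. (S8) and (S9) give $\mathcal M_{\rm TF}\le-I/(96m)$.

Where $m\le e^{-L}$ and $L$ is large, Eq. (S9) gives

$$\kappa\,\widehat M[Y_0]\le-\frac{\kappa c_1}{2L}\,m^{\beta-2}I .$$

The cutoff errors in Eq. (S2) occur only for $e^{-2L}\le m\le e^{-L}$, where $m^\beta\ge e^{-2}$. By Lemma 2 they are bounded there by

$$C\left(L^{-2}m^{-2}+L^{-1}m^{-3/2}\right)\le C'L^{-2}m^{-2}.$$

The gain is of order $1/L$ and the loss is of order $1/L^2$. We may therefore fix $L$ so that $\mathcal M_{\rm TF}<0$ throughout $\Omega$.

Now return to the exact weights and put

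$$\mathcal M=\sum_{a=1}^6\widehat M[\zeta X^a]+\kappa\,\widehat M[Y].$$

Take $m_0<e^{-2L}$ as in Lemma 4. On $\{m\le m_0\}$ only $Y$ contributes, so $\mathcal M<0$ there for small $\varepsilon$. On the compact set $\{m\ge m_0\}$, (P3) gives $\mathcal M\to\mathcal M_{\rm TF}$ uniformly. Hence $\mathcal M<0$ on all of $\mathbb R^3$ for $\varepsilon<\varepsilon_0$. No stationary state other than $\eta$ has entered the choice of $\varepsilon_0$.

Let $\psi=\eta u$ be stationary with $u$ nonconstant. Multiply $Y$ by a cutoff at radius $R$, and let $\phi_1,\dots,\phi_7$ be the perturbations generated by $\zeta X^a$ and $\sqrt\kappa\,Y$.

At fixed $\varepsilon$, both $\psi$ and $\nabla\psi$ decay exponentially. The derivatives of $W$ grow at most polynomially, by Harnack and interior estimates on balls of radius $1/|x|$. Thus $\eta\nabla u=\nabla\psi-\psi\nabla\ln\eta$ decays exponentially, and the errors from the new cutoff vanish as $R\to\infty$. Lemma 1 gives

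$$\sum_{j=1}^7\Big[Q_\psi(\phi_j)+\frac{\varepsilon^2}8\|\phi_j\|^2\Big]\;\longrightarrow\;\varepsilon^2\int\rho\;\nabla\bar u\cdot\mathcal M\,\nabla u<0 .$$

For large $R$, one of the $\phi_j$ therefore satisfies Eq. (2).

If $u$ is constant, then either $|u|=1$ or $\psi=0$. The lowest Hessian eigenvalue at $\psi=0$ is $\varepsilon\operatorname{tr}\sqrt G-1$, which lies below $-\varepsilon^2/8$ for small $\varepsilon$. This proves Eq. (2).

### Dissipation and Noise

*Linear instability.* Let $\mathcal L$ be the real-linear self-adjoint operator associated with $Q_\psi$. It has compact resolvent. Let $-\lambda_*$ be its negative eigenvalue closest to zero. Along the linearized flow $\dot\phi=-e^{i\theta}\mathcal L\phi$,

$$\frac{d}{dt}\left[-Q_\psi(\phi)\right]=2\cos\theta\,\|\mathcal L\phi\|^2\ge2\lambda_*\cos\theta\,\left[-Q_\psi(\phi)\right].$$

A perturbation with $Q_\psi(\phi)<0$ thus grows exponentially. The linearized flow is compact for $t>0$, so it has a growing eigenmode. This completes the proof of Theorem 1. ∎

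*Proof of Theorem 2.* Let $\gamma=1$ and $H_0=-\varepsilon^2\nabla^2+x\cdot Gx$. The operator $e^{i\theta}H_0$ is sectorial with compact resolvent. The cubic term is a smooth map $\Sigma\to L^2$, and $E$ is coercive on $\Sigma$. The noiseless equation therefore defines a smooth global semiflow $\Phi_t$ on $\Sigma$ with precompact orbits [23]. The stationary states form a compact set.

*Every orbit converges.* The functional $E$ is analytic and its Hessian is Fredholm. The Łojasiewicz–Simon inequality [24] then states that, near any stationary state $\psi_*$,

$$|E[\psi]-E[\psi_*]|^{1-s}\le C\|E'[\psi]\|_{\Sigma^*}\quad\text{for some }s\in(0,\tfrac12].$$

Along an orbit the right side is at most $C'\|\partial_t\psi\|$. Together with $\dot E=-2\cos\theta\|\partial_t\psi\|^2$, this gives the orbit finite length in $L^2$. By precompactness it converges in $\Sigma$ to a single stationary state.

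*The basin of the ground states is open.* The lowest Hessian eigenvalue depends continuously on the state, and it is zero at a ground state. By Theorem 1, the other stationary states therefore form a compact set. Their least energy $E_1$ exceeds $E[\eta]$. An orbit converges to a ground state exactly when its energy falls below $E_1$ at some time, which is an open condition.

*The remaining initial states lie in countably many hypersurfaces.* At any other stationary state, $D\Phi_1$ is compact with spectral radius greater than one. The center-stable manifold theorem [25] gives a neighborhood of that state and a $C^1$ hypersurface containing every point whose forward orbit stays in the neighborhood. Finitely many such neighborhoods cover these stationary states. Every initial state outside the basin is thus mapped by some $\Phi_n$, $n\in\mathbb N$, into one of finitely many hypersurfaces.

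The derivative $D\Phi_n$ has dense range, by backward uniqueness for the adjoint equation [26]. Indeed, that equation has the form

$$\dot\phi=-e^{-i\theta}H_0\phi+F(t)\phi,\qquad\|F\phi\|^2\le c\,\langle\phi,H_0\phi\rangle,$$

where $c$ depends on the orbit. The quotient $\Lambda=\langle\phi,H_0\phi\rangle/\|\phi\|^2$ obeys $\dot\Lambda\le c\Lambda/(2\cos\theta)$. It stays bounded on finite intervals, so a nonzero $\phi$ cannot vanish in finite time.

If a $C^1$ map has a derivative with dense range, the preimage of a $C^1$ hypersurface is again a $C^1$ hypersurface. The complement of the basin therefore lies in countably many hypersurfaces. Baire's theorem proves (i).

*Noise.* Fix the initial state. Maximal $L^2$ regularity and the bound $\dot E\le C_\theta\|\chi\|^2$ show that $\chi\mapsto\psi(t_0)$ is a $C^1$ map into $\Sigma$. The range of its derivative contains the domain of $H_0$, which is dense. To reach a given $\phi_1$ in that domain, insert $\phi(t)=(t/t_0)\phi_1$ into the linearized equation and read off the forcing.

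The noises that fail to lead to a ground state thus lie in countably many $C^1$ hypersurfaces. The Cameron–Martin space of a nondegenerate Gaussian measure is dense. So each hypersurface locally meets every line parallel to some Cameron–Martin vector at most once. The conditional measures on those lines have no atoms, and hence each hypersurface has probability zero. This proves (ii). ∎
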